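\documentclass[11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath}

\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\access}{\mathsf{access}}
\newcommand{\locate}{\mathsf{locate}}

\begin{document}
\title{Access, rank and select on a grammar\\ with one array and hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let a grammar of size $n$ generate a string of length $N$ over $\sigma$ symbols.
Belazzougui, Puglisi and Tabei proved that $O(n\log N)$ bits suffice to extract any $m$
consecutive symbols in $O(\log N+m/\log_\sigma N)$ time, and that $O(n\sigma\log N)$ bits suffice
to answer $\rank$ and $\select$ in $O(\log N)$ time. We give a short proof of these bounds.
We flatten the grammar into one array according to how often each non-terminal occurs, and hash
the entries of the array by length and position. A query then finds its target with at most
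$2\log_2 N+1$ dictionary lookups. The proof uses no path decomposition, biased search tree,
balancing theorem or predecessor structure, and its only external ingredient is static perfect hashing.
Changing one parameter replaces the $\log N$ term in the query times by $\log N/\log\log N$, for
arbitrary grammars, at the price of a factor $\log^\epsilon N$ in space.
\end{abstract}

\section{Introduction}

Collections of genomes and archives of document revisions consist mostly of repeated material.
A convenient way to store such a string $S$, of length $N$, is as a context-free grammar of size $n$
whose language is $\{S\}$. The grammar can stand in for the string if it can answer the following
queries without being decompressed:
\begin{align*}
\access(S,i,j) &= \text{the substring $S[i,j]$, of length $m=j-i+1$;}\\
\rank_c(S,i) &= \text{how many times $c$ appears in $S[1,i]$;}\\
\select_c(S,j) &= \text{the least $i$ such that $\rank_c(S,i)=j$.}
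\end{align*}
Walking down the parse tree answers all three, but the tree can have height $\Theta(n)$.

Bille et al.~\cite{BLRSSW} were the first to support $\access$ in $O(\log N+m)$ time and
$O(n\log N)$ bits. The main theorem of Belazzougui, Puglisi and Tabei~\cite{BPT} (see also~\cite{BCPT})
lowers the time to $O(\log N+m/\log_\sigma N)$ in the same space, where $\sigma$ is the alphabet size.
They also treat $\rank$ and $\select$, and obtain sublogarithmic times with slightly more space.

\paragraph{Our Contribution.} We derive all the upper bounds of~\cite{BPT} from one elementary
construction. The bounds are known, and the contribution is the proof
(Table~\ref{tab} compares it with earlier ones). For every grammar we obtain, in the worst case:
\begin{enumerate}
\item $\access$ in $O(\log N+m/\log_\sigma N)$ time and $O(n\log N)$ bits, which is
Theorem~1 of~\cite{BPT}.
\item $\rank$ and $\select$ in $O(\log N)$ time and $O(n\sigma\log N)$ bits, which is their Theorem~2.
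\item Both results with the additive $\log N$ in the time replaced by $\log N/\log\log N$ and the
space multiplied by $\log^\epsilon N$. This contains their Theorem~3 and Corollary~1.
\end{enumerate}
The argument rests on two monotone quantities. As we descend the parse tree, the current non-terminal
can only become more frequent, and its expansion can only become shorter. We arrange the search so that
every successful dictionary lookup raises the order of magnitude of the frequency, and every failed
lookup lowers the order of magnitude of a bound on the length.

\begin{table}[t]
\centering
\caption{The tools used to reach a given position of $S$ in an arbitrary grammar.}
\label{tab}
\small
\begin{tabular}{|l|p{5.9cm}|p{5cm}|}
\hline
 & \textbf{For time $O(\log N)$} & \textbf{For time $O(\log N/\log\log N)$}\\
\hline
Belazzougui et al.~\cite{BPT} & heavy-path forest, biased skip trees & weight-balanced grammar, fusion trees\\
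\hline
Ganardi et al.~\cite{GJL} & symmetric centroid paths, weighted prefix and suffix grammars & the same, and fusion trees\\
\hline
Takasaka, I~\cite{TI} & symmetric centroid paths, a biased search tree on each & not treated\\
\hline
Duyster, Kociumaka~\cite{DK} & contracting grammars~\cite{G} & the same, widened rules, fusion trees\\
\hline\hline
\textbf{This paper} & one array, one dictionary & the same\\
\hline
\end{tabular}
\end{table}

\paragraph{Related Work.}
The simplest proofs we know of start from the symmetric centroid decomposition of Ganardi, Je\.z and
Lohrey~\cite{GJL}. It labels each non-terminal with the rounded logarithms of its frequency and its
length, and shows that the edges joining equal labels form disjoint paths. Ganardi et al.\ then rebuild
each path by a recursive weighted construction and obtain a grammar of size $O(n)$ and height
$O(\log N)$. Queries on that grammar are easy, the work having gone into the balancing theorem.
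Alternatively, as they remark and as Takasaka and I~\cite{TI} work out, one can equip each path with a
biased search tree and let the search costs telescope. This is the closest earlier argument, and it
gives $O(\log N+m)$ time. Duyster and Kociumaka~\cite{DK} prove sharper trade-offs than those above,
building on Ganardi's stronger balancing theorem~\cite{G}.

We borrow several ideas. The rounded logarithm of the frequency is one half of the label
of~\cite{GJL}. Representing a non-terminal by a range of leaves in a pruned parse tree goes back to
Rytter~\cite{R}, and Shibata et al.~\cite{SNYI} search ranges of this kind with biased search trees.
Hashing an object into a grid that matches its size is a standard device in geometry
(see, e.g.,~\cite{M}). Lemma~\ref{lem:blocks} is a form of the leafy grammars of~\cite{DK}, which we
reprove, and answering $\rank$ and $\select$ with symbol counts follows~\cite{BPT}.
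What we believe to be new is the combination in Lemmas~\ref{lem:flat} and~\ref{lem:locate}.
Frequencies alone make the grammar shallow, and one sweep through the length classes serves the whole descent.

\section{Notation and preliminaries}

We assume that every rule has the form $X\to YZ$, where $Y$ and $Z$ are terminals or non-terminals,
and that every symbol is reachable from the start symbol $R$. The usual conversion to this form
increases the size by at most a constant factor, so from now on $n$ is the number of rules. Then $n<N$ and
$\sigma\le N$, and we take $\sigma\ge2$. The \emph{expansion} of a symbol $X$ is the string it generates,
and $|X|$ is the length of that string. The DAG of the grammar has edges from $X$ to $Y$ and to $Z$
for each rule $X\to YZ$; these are two distinct edges even when $Y=Z$.

A \emph{weight function} $w$ assigns a non-negative integer to each terminal. The weight of a string is
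the sum of the weights of its symbols, and the weight of a non-terminal is that of its expansion.

As in~\cite{BPT}, the model is a RAM with words of at least $\log N$ bits and constant-time arithmetic
and logical operations. Substrings are returned packed, with $\lceil\log\sigma\rceil$ bits per symbol.
A \emph{field} is a value of $O(\log N)$ bits. We use one result without proof.

\medskip
\noindent\textbf{Static dictionaries} (Fredman, Koml\'os and Szemer\'edi~\cite{FKS}).
\emph{Any $s$ distinct keys of $O(\log N)$ bits, each with $O(1)$ fields of data, can be stored in $O(s)$ fields
so that, given a key, we can return its data or report its absence in $O(1)$ worst-case time.}

\section{Access, rank and select from one array}

Fix an integer $\tau$ with $2\le\tau\le N$ and let $h=\lfloor\log_\tau N\rfloor$. For the main theorem
the reader may take $\tau=2$. We first make the parse tree shallow and then show how to descend it.
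In these two steps $N$ need only be an upper bound on the length of $S$, and the alphabet plays no role.

\subsection{Flattening the grammar}

The \emph{frequency} $f(X)$ of a non-terminal $X$ is the number of paths from $R$ to $X$ in the DAG.
It equals the number of nodes labelled $X$ in the parse tree. These nodes have disjoint subtrees, so
$1\le f(X)\le N$. The \emph{level} of $X$ is $\lfloor\log_\tau f(X)\rfloor\in[0,h]$.
Frequencies, and hence levels, never decrease along an edge between non-terminals.

Let $T_X$ be the tree obtained by starting from $X$ and expanding non-terminals for as long as they have the
same level as $X$. It has at least two leaves, and each leaf is a terminal or a non-terminal of higher level.
Call $X$ a \emph{head} if no parent of $X$ in the DAG has the same level as $X$. Our array $A$ lists the
leaves of $T_X$ from left to right, for one head $X$ after another.

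Consider any non-terminal $Y$, and let $k$ be its level. Moving from $Y$ to a parent of level $k$ for as long as
possible ends at a head $X$, and then $T_Y$ is a subtree of $T_X$. So the leaves of $T_Y$ form a
subarray $A[\ell_Y,r_Y]$. We store one such pair of indices for each $Y$.

To bound the length of $A$, suppose that $Y$ labels $d$ internal nodes in the trees of the heads.
These nodes correspond to $d$ distinct paths in the DAG, each leading from a head of level $k$ to $Y$.
Each of them can be preceded by any of the at least $\tau^k$ paths from $R$ to its head. The resulting paths from
$R$ to $Y$ are all distinct, because on each of them the head can be recognized as the first non-terminal
of level $k$. Therefore
\[
d\,\tau^k\le f(Y)<\tau^{k+1},
\]
and so $d<\tau$. The trees of the heads thus have fewer than $\tau n$ internal nodes in total, and fewer than
$2\tau n$ leaves. This gives our first lemma.

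\begin{lemma}\label{lem:flat}
There is an array $A$ of fewer than $2\tau n$ symbols in which every non-terminal $X$ has a subarray
$A[\ell_X,r_X]$ with the same expansion as $X$. This subarray has at least two entries, and all its
non-terminals have higher level than $X$.
\end{lemma}

The rules $X\to A[\ell_X,r_X]$ form a new grammar for $S$, whose parse tree we call the \emph{flat tree}.
The flat tree has no unary nodes, and its height is at most $h+1$. We do not store it. We describe a node by its
\emph{path} $t_1,\dots,t_e$, the list of indices of $A$ chosen on the way from the root. With the path on a
stack, moving to the first child, the next sibling or the parent takes constant time.

\subsection{Descending the flat tree}

Let $w$ be a weight function with $w(S)\le N$. For an integer $0\le x<w(S)$, let $p$ be the unique position such that
\[
w(S[1,p-1])\le x<w(S[1,p]).
\]
The query $\locate_w(x)$ asks for the path of the $p$th leaf of the flat tree, together with the offset
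$x-w(S[1,p-1])$.

We store the prefix sums $P_w[t]=w(A[1,t-1])$ for $1\le t\le|A|+1$. They give the entries of $A$ pairwise disjoint integer
intervals $I_t=[P_w[t],P_w[t+1])$. If $I_t$ is not empty, the \emph{class} of $t$ is
$\lfloor\log_\tau w(A[t])\rfloor\in[0,h]$. In a static dictionary, we record each index $t$ of class $k$
under the key $(k,q)$ for every $q$ such that $I_t$ meets the \emph{cell} $[q\tau^k,(q+1)\tau^k)$.

An interval of class $k$ is shorter than $\tau^{k+1}$, so its index is recorded at most $\tau+1$ times.
It is also at least as long as a cell, so it contains the first or the last point of each cell it meets.
Hence a key holds at most two indices. All numbers involved are at most $2\tau nN\le2N^3$, so the dictionary takes
$O(\tau^2n)$ fields. Given $k$ and $y$, a \emph{probe} looks up the key $(k,\lfloor y/\tau^k\rfloor)$ and
tests its indices. In constant time it returns the index $t$ of class $k$ with $y\in I_t$, or fails if there is none.

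The query runs as follows, with the value $\tau^k$ maintained alongside $k$. Note that $k$ is never reset.
\begin{tabbing}
\qquad\=\qquad\=\kill
\>$X\gets R$;\quad $z\gets x$;\quad $k\gets h$\\
\>\textbf{while} $X$ is a non-terminal:\\
\>\>$y\gets P_w[\ell_X]+z$\\
\>\>\textbf{while} the probe for $k$ and $y$ fails:\quad $k\gets k-1$\\
\>\>append the index $t$ returned by the probe to the path\\
\>\>$X\gets A[t]$;\quad $z\gets y-P_w[t]$\\
\>\textbf{return} the path and $z$
\end{tabbing}

The outer loop has the following invariant. The path leads to a node labelled $X$, the leaves to the left of
that node's subtree have total weight $x-z$, and
\[
0\le z<w(X)<\tau^{k+1}.
\]
This holds at the start because $w(S)\le N<\tau^{h+1}$. If it holds before an iteration, then
$P_w[\ell_X]\le y<P_w[r_X+1]$, so the unique interval $I_t$ containing $y$ has $\ell_X\le t\le r_X$.
Thus $t$ is a child of the current node. Since $w(A[t])\le w(X)$, the class of $t$ is at most $k$. The inner
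loop therefore stops exactly when $k$ equals that class, and it returns $t$. The offset $z$ drops by
$P_w[t]-P_w[\ell_X]$, which is the weight of the siblings to the left of $t$. Its new value satisfies
$0\le z<w(A[t])<\tau^{k+1}$, so the invariant is restored. When $X$ is a terminal, the invariant says that the answer is correct.

Each successful probe descends one edge of the flat tree, and each failed probe decreases $k$, which stays non-negative.
There are thus at most $(h+1)+h$ probes, and we have shown the following.

\begin{lemma}\label{lem:locate}
Let a grammar with $n$ rules generate a string whose length and $w$-weight are at most $N$.
Then $O(\tau^2n)$ fields suffice to answer $\locate_w$ in $O(\log_\tau N)$ time.
\end{lemma}

\subsection{Extracting substrings}

With unit weights, $\locate_w(i-1)$ already finds $S[i]$. To produce $b=\lceil\log_\sigma N\rceil$ symbols
per step, we apply Lemma~\ref{lem:locate} to a grammar with longer terminals. Call a string a \emph{block} if its
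length lies in $[b,2b)$. As $\sigma\le N$, a packed block and its length fit in $O(1)$ fields.
If $N<2b$ we store $S$ explicitly, so assume that $N\ge2b$.

\subsubsection{Cutting the string into blocks.}
Working bottom-up, we give each symbol $X$ a list $L(X)$ of at most three items that together spell the expansion of $X$.
\begin{itemize}
\item If $|X|<b$, the list consists of one explicit string.
\item Otherwise, its first and last items (which may be the same item) are explicit blocks. The middle item, if
there is one, is a block or a new non-terminal that generates a sequence of blocks.
\end{itemize}
For a terminal $c$, the list is just $c$. For a rule $X\to YZ$, concatenate $L(Y)$ and $L(Z)$, and merge the two explicit
strings $u$ and $v$ that meet at the junction into one string $uv$. If $|uv|\ge2b$, cut it into two halves whose lengths
differ by at most one. Both halves are blocks, because $|uv|\le4b-2$.

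If $|X|<b$, the result is a single string, as required. If $|X|\ge b$, then $|uv|\ge b$, since either one of $u$ and $v$
is a block or $uv$ is the whole expansion of $X$. Any other explicit string comes from a list with more than one item, so it is a
block already. We now have at most six items, beginning and ending with a block. If there are more than three, we replace
the inner ones by a single new non-terminal, using at most three binary rules. This defines $L(X)$.

Finally, $L(R)$ has two or three items, which we join under a new start symbol using at most two more rules.
Discarding unreachable symbols, we obtain the next lemma.

\begin{lemma}\label{lem:blocks}
There is a grammar with at most $3n+2$ rules whose terminals are blocks, and which generates a sequence of blocks
whose concatenation is $S$.
\end{lemma}

\subsubsection{Answering the query.}
Build the structure of Lemma~\ref{lem:locate} on this grammar, with the weight of a block equal to its length. The total weight is $N$.
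To answer $\access(S,i,j)$, call $\locate_w(i-1)$. It returns the path of the block that covers position $i$, and the offset of
that position in the block. From there, traverse the flat tree depth-first from left to right. Append the relevant part of each block
to the output with $O(1)$ shifts and masks, and stop after $m$ symbols.

The traversal reaches $g\le m/b+2$ consecutive leaves, and it visits only these leaves and their ancestors. At most $2(h+2)$ of the
visited nodes lie on the paths from the root to the first and the last leaf. Every other visited node has all its leaves among the $g$.
These other nodes form disjoint subtrees without unary nodes, so there are fewer than $2g$ of them. The total time is
$O(h+1+m/b)$, which proves the main theorem.

\begin{theorem}\label{thm:access}
Let $S$ be a string of length $N$ over $\sigma$ symbols, generated by a grammar of size $n$. For every integer
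$\tau\in[2,N]$, there is a data structure of $O(\tau^2n\log N)$ bits that extracts any $m$ consecutive symbols of $S$ in
$O(\log_\tau N+m/\log_\sigma N)$ time. In particular, $O(n\log N)$ bits suffice for time $O(\log N+m/\log_\sigma N)$.
\end{theorem}

\subsection{Rank and select}

We return to the original grammar. Let $t_1,\dots,t_e$ be the path of the $p$th leaf of its flat tree, and write $X_0=R$ and
$X_s=A[t_s]$. The prefix $S[1,p-1]$ is spelled by the left siblings of the nodes on this path. So for any weight
function $w'$, whether or not it was used to find the path,
\begin{equation}\label{eq:sum}
w'(S[1,p-1])=\sum_{s=1}^{e}\bigl(P_{w'}[t_s]-P_{w'}[\ell_{X_{s-1}}]\bigr),
\end{equation}
and the sum has at most $h+1$ terms.

Let $\lambda$ give every terminal weight $1$, and let $w_c$ give weight $1$ to $c$ and $0$ to all other terminals.
We build the structure of Lemma~\ref{lem:locate} for each of these $\sigma+1$ weight functions, over the same array $A$.
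\begin{itemize}
\item For $\rank_c(S,i)$, the call $\locate_\lambda(i-1)$ finds the $i$th leaf. We evaluate~\eqref{eq:sum} with $w'=w_c$, and add
$1$ if the leaf is labelled $c$.
\item For $\select_c(S,j)$ with $1\le j\le w_c(S)$, the call $\locate_{w_c}(j-1)$ finds the $j$th leaf labelled $c$. We
evaluate~\eqref{eq:sum} with $w'=\lambda$ and add $1$.
\end{itemize}
This establishes the second theorem.

\begin{theorem}\label{thm:rank}
In the setting of Theorem~\ref{thm:access}, there is a data structure of $O(\tau^2n\sigma\log N)$ bits that answers $\rank$ and
$\select$ in $O(\log_\tau N)$ time. In particular, $O(n\sigma\log N)$ bits suffice for time $O(\log N)$.
\end{theorem}

\section{Sublogarithmic time for arbitrary grammars}

\begin{corollary}\label{cor}
Let $\epsilon>0$ be a constant. For any grammar of size $n$, $O(n\log^{1+\epsilon}N)$ bits suffice to answer $\access$ in
$O(\log N/\log\log N+m/\log_\sigma N)$ time, and $O(n\sigma\log^{1+\epsilon}N)$ bits suffice to answer $\rank$ and $\select$ in
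$O(\log N/\log\log N)$ time.
\end{corollary}

To see this, assume without loss of generality that $\epsilon\le1$, and take $\tau=\max\{2,\lfloor\log^{\epsilon/2}N\rfloor\}$ in
Theorems~\ref{thm:access} and~\ref{thm:rank}. Then $\tau^2=O(\log^\epsilon N)$ and $\log_\tau N=O(\log N/\log\log N)$.

In~\cite{BPT} these bounds require a weight-balanced grammar, or else a further factor $\log(N/n)$ in space.
The balancing theorem of~\cite{GJL} was the first means of avoiding that factor. For words of $\Theta(\log N)$ bits and
$N^{\Omega(1)}\le n\le N^{1-\Omega(1)}$, the term $\log N/\log\log N$ cannot be improved in this much space~\cite{VY,DK}.

\section{Concluding Remarks}

The proof is short because it does not produce a balanced grammar of size $O(n)$. The rules of the flat grammar may have
total length $\Theta(n^2)$, and for $\tau=2$ they fit in linear space only because they overlap inside $A$. Prefix sums make the overlap harmless
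for our three queries. Aggregates that do not allow the subtraction in~\eqref{eq:sum}, such as minima, are not covered by our argument,
although they are covered by that of~\cite{GJL}. The latter also needs no hashing.

We have not addressed the separate reduction in~\cite{BPT} from path counting in DAGs, which suggests that the factor $\sigma$ in
Theorem~\ref{thm:rank} is hard to remove. It would be interesting to know whether the sharper trade-offs of~\cite{DK}, including those for
run-length grammars, have an equally short proof.

\end{document}
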